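\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\oG}{\bar G}
\newcommand{\actsfromleft}{\circlearrowright}
\newcommand{\actsfromright}{\circlearrowleft}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ind}{ind}

\begin{document}
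\title[Burnside classes of tori]{Equivariant Burnside classes of tori and excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Kresch--Tschinkel formula for the equivariant Burnside class
of a toric variety from an excision formula, without wonderful models.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

In this paper we give a short proof of a theorem of Kresch and Tschinkel on
actions of finite groups on algebraic tori, over an algebraically closed
field $k$ of characteristic zero. It concerns the class
\[ [X\actsfromright G]\in \Burn_n(G) \]
of a generically free action of a finite group $G$ on a smooth projective
variety $X$ of dimension $n$. This equivariant birational invariant was
defined in \cite{BnG}; see \cite{KT-survey} for a survey. It is a sum of
symbols attached to components of fixed loci. The sum may be formed only
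after blowing up $X$ so that, among other things, all stabilizers are
abelian.

For linear actions, a suitable blow-up is the wonderful model of De Concini
and Procesi \cite{DP}; see \cite{KT-vector}, \cite{TYZ}. For actions on tori,
and on components of diagonalizable groups, the class is determined by the
recursion of \cite[Thm.\ 5.3]{KT-toric}. The proof given there builds a
wonderful model of a toric arrangement, using \cite{DG} and \cite{Li}. It
then studies the position of the exceptional divisors relative to the toric
boundary, and finds their classes by an \'etale linearization and a change in
the order of the blow-ups.

We observe that no such model is required. Removing a smooth invariant
subvariety changes the class by a term that depends only on the normal
bundle, whatever the stabilizers are. So strata may be removed one at a time,
with no condition of normal crossings. In the toric case each normal bundle
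that occurs is a vector space tensored with a line bundle, and the recursion
can be read off.

The results are:
\begin{itemize}
\item An excision formula for arbitrary stabilizers
(Proposition~\ref{prop.excision}).
\item A proof of the Kresch--Tschinkel theorem, for every component of every
diagonalizable group (Theorem~\ref{thm.main}).
\item An explicit list of the symbols that occur (Lemma~\ref{lem.symbols}),
which makes the induction on dimension in \cite{KT-toric} unnecessary.
\end{itemize}
From the theory of Burnside groups we use the definitions and two basic
facts, stated as (I) and (V) in Section~\ref{sec.burn}.

One point in the original statement needs a correction. The arrangement of
\cite[\S 3.5]{KT-toric} is not always closed under intersection. When it is
not, the intermediate classes produced by the recursion can differ from the
classes of the open strata (Example~\ref{exa.dim2}). We prove that they agree
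once the missing intersections are included, and that the recursion as
printed still gives every term of the final formula.

The theorem and its formalism are due to Kresch and Tschinkel. So is excision
of a divisor from a variety that is already in good form
\cite[Lemma 4.6, Prop.\ 4.8]{KT-vector}, the closest antecedent of our
argument. Lemma~\ref{lem.div} is a variant of the divisorialification of
Bergh and Rydh \cite{bergh}, \cite{BR}, whose transversality property is noted
in \cite[\S 5]{KT-stacks}. The chart in Lemma~\ref{lem.layer} is the one
behind \cite[Thm.\ 3.1]{DG} and \cite[Lemma 2.1]{KT-toric}. We prove all three
here. Iterated projectivized normal bundles are familiar as boundary strata
of wonderful models \cite{DP}, \cite{MP}. Papers of Kresch and Tschinkel are
cited with their arXiv numbering, and \cite{KT-toric} means the version of
December 2021.

\section{Toric varieties: layers}
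\label{sec.toric}

\subsection{Setup}
Let a finite group $G$ act by automorphisms on a diagonalizable group
$\Delta$ of dimension $n$. Let $T$ be the identity component, $N$ its
cocharacter lattice, and $V:=N\otimes k$ its Lie algebra. We fix a component
$U=T\bar\delta$ of $\Delta$ and put
\[ \oG:=G_{\bar\delta}/G_\delta, \]
where $G_{\bar\delta}$ is the stabilizer of $U$ and $G_\delta$ is the kernel
of its action on $U$. The group $\oG$ also acts on $T$, $N$, and $V$.

Let $\Sigma$ be a smooth projective $G$-invariant fan in $N_\R$, in which no
cone has two rays in the same $G$-orbit. An example is the barycentric
subdivision of any smooth projective invariant fan; these exist by
\cite{CTHS}. An element of $G$ that preserves a cone of $\Sigma$ fixes it
pointwise. Let $X$ be the compactification of the $T$-torsor $U$ given by
$\Sigma$. Its $T$-orbits are
\[ O_\sigma=U/T_\sigma,\qquad \sigma\in\Sigma, \]
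where $T_\sigma$ is the subtorus spanned by $\sigma$. Our aim is to find
$[X\actsfromright \oG]$.

\subsection{Layers}
The set of subspaces
\[ \cV:=\{V^\Gamma\,|\,\Gamma\subseteq G\text{ a subgroup}\} \]
is $G$-invariant and closed under intersection. For $W=V^\Gamma$, let $T_W$ be
the identity component of $T^\Gamma$; its Lie algebra is $W$. A \emph{layer of
direction $W$} is the closure in $X$ of a $T_W$-orbit in $U$.

\begin{lemm}
\label{lem.layer}
Let $S$ be a layer of direction $W$.
\begin{itemize}
\item[(i)] The variety $S$ is smooth, and $\cN_{S/X}\cong S\times (V/W)$,
equivariantly for the stabilizer of $S$ in $\oG$.
\item[(ii)] A point of $O_\sigma$ lies on $S$ if and only if, as a
$T_\sigma$-orbit in $U$, it is contained in $S\cap U$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $W=V^\Gamma$ and $N':=N^\Gamma$. If $N'_\R$ meets the relative interior
of $\sigma$, then $\Gamma$ preserves $\sigma$, so $\sigma\subseteq N'_\R$.
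Hence the cones contained in $N'_\R$ form a complete smooth fan $\Sigma'$ in
that space. Choose a splitting $T=T_W\times T''$ and a base point in
$S\cap U$. The open set $\bigcup_{\sigma\in\Sigma'}O_\sigma$ becomes
$X_{\Sigma'}\times T''$. Its subvariety $X_{\Sigma'}\times\{1\}$ is complete,
so is equal to $S$.

This gives (ii) for $\sigma\in\Sigma'$. For other $\sigma$ both conditions
fail, since $T_\sigma\not\subseteq T_W$. It also shows that the infinitesimal
action of $T$ induces an isomorphism $S\times(V/W)\to\cN_{S/X}$. This map
involves no choices, so it is equivariant.
\end{proof}

Since $T_\sigma$ is connected, (ii) shows that layers of directions $W$ and
$W'$ intersect in a disjoint union of layers of direction $W\cap W'$. It also
shows that $S\cap O_\sigma$ is empty or a single $T_W$-orbit, nowhere dense in
$O_\sigma$ when $W\ne V$. If $S'\subseteq S$ is a layer of direction $W'$, then
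$S$ is determined by $S'$ and $W$, and by (i),
\begin{equation}
\label{eqn.normal}
\cN_{S'/S}\cong S'\times (W/W').
\end{equation}

\subsection{Torsion layers}
An \emph{$r$-layer} is a layer that contains an $r$-torsion point of
$\Delta$. We fix a positive integer $r$ with the following property, which
holds for the integers chosen in \cite[\S 3.5]{KT-toric}.

\medskip
\noindent
{\bf Property (R):} Every point of $X$ fixed by a subgroup $H\subseteq\oG$
lies on an $r$-layer of direction $V^H$.
\medskip

One may always take $r=|G|\cdot|\Delta/T|$. Indeed, let $H$ fix
$x\in O_\sigma\subseteq\Delta/T_\sigma$, and put $W:=V^H$, so that
$T_\sigma\subseteq T_W$. Then $y:=x^{|\Delta/T|}$ lies in $T/T_\sigma$, and
$y^{|H|}=\prod_{h\in H}y\cdot h$ lies in $T_W/T_\sigma$. As $T_W$ is
divisible, the coset $xT_W$ contains an $r$-torsion point.

Let $\cA$ be the set of components of intersections of $r$-layers. This is a
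finite $\oG$-invariant set of layers, containing $X$. For $S\in\cA$, let
$S^\circ\subseteq S$ be the complement of the members of $\cA$ properly
contained in $S$. Every point lies on a smallest member of $\cA$, so the sets
$S^\circ$ partition $X$.

\begin{lemm}
\label{lem.stab}
Let $S\in\cA$ have direction $W$. If $H\subseteq\oG$ fixes a point of
$S^\circ$, then $W\subseteq V^H$. The inclusion is strict when $S$ is not an
$r$-layer.
\end{lemm}

\begin{proof}
The $r$-layer given by (R) contains $S$, and equals $S$ if $W=V^H$.
\end{proof}

\section{Equivariant Burnside groups: excision}
\label{sec.burn}

In this section $G$ is any finite group.

\subsection{Background}
Let $I$ be a finite set. The indexed equivariant Burnside group
$\Burn_{n,I}(G)$ of \cite[\S 4]{KT-struct}, \cite[\S 4]{KT-vector} is generated
by symbols
\[ (H,Q\actsfromleft K,\beta,\gamma). \]
Here $H\subseteq G$ is abelian, $Q\subseteq Z_G(H)/H$ acts on a function field
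$K$, $\beta$ is a sequence of nonzero characters of $H$, and
$\gamma=(c_i)_{i\in I}$ is a sequence of arbitrary characters of $H$. (We omit
from the notation a further subgroup, the common kernel of $\beta$.) The case
$I=\emptyset$ is $\Burn_n(G)$. There are homomorphisms:
\begin{itemize}
\item $\ind_{G'}^G$, which regards a symbol for a subgroup $G'$ as one for $G$;
\item the action of $\Aut(\Z^I)$, by linear substitutions in $\gamma$;
\item $\psi_{I,J}\colon\Burn_{n,I}(G)\to\Burn_{n,J}(G)$, for $J\subseteq I$,
which moves the $c_i$ with $i\notin J$ to $\beta$, and gives $0$ if one of
them is zero. We write $\psi_I$ for $\psi_{I,\emptyset}$.
\end{itemize}

Let $Y$ be smooth and quasi-projective of pure dimension $n-|I|$, with a
$G$-action and $G$-linearized line bundles $L=(L_i)_{i\in I}$. For $y\in Y(k)$,
let $G_y(L)$ be the group of elements that fix $y$ and act trivially on the
fibers of all $L_i$ at $y$. We call $(Y,L)$ a \emph{pair} if $G_y(L)$ is
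trivial on a dense open set. We call $Y$ \emph{divisorial} if there is a
finite collection $M$ of linearized line bundles with $G_y(M)$ trivial for all
$y$. By \cite[Rem.\ 3.2(iii)]{BnG}, the two conditions together amount to
those of \cite[Lemma 5.1]{KT-vector}.

A \emph{fixed component} of $Y$ is an irreducible component $F$ of the fixed
locus of some subgroup. Let $G_F$ be the subgroup preserving $F$, and $H_F$ the
generic stabilizer. The (naive) class of a divisorial pair is
\begin{equation}
\label{eqn.naive}
[Y]_L:=\sum_{[F]}\,(H_F,\,G_F/H_F\actsfromleft k(F),\,\beta_F,\,\gamma_F)
\in\Burn_{n,I}(G).
\end{equation}
The sum is over $G$-orbits of fixed components, and $\beta_F$ and $\gamma_F$ are
the weights of the abelian group $H_F$ on $\cN_{F/Y}$ and on $L$. We use two
facts.
\begin{itemize}
\item[(I)] If $\pi\colon Y'\to Y$ is an equivariant projective birational
morphism, and $(Y,L)$ and $(Y',\pi^*L)$ are divisorial pairs, then
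$[Y']_{\pi^*L}=[Y]_L$ \cite[Prop.\ 5.6]{KT-vector}.
\item[(V)] A symbol vanishes in $\Burn_n(G)$ if a nonempty subsequence of
$\beta$ has sum zero \cite[Prop.\ 4.7(i)]{BnG}.
\end{itemize}

\subsection{Arbitrary stabilizers}

\begin{lemm}
\label{lem.div}
Let $(Y,L)$ be a pair and $E\subset Y$ a smooth invariant divisor, possibly
empty. There is an equivariant projective birational morphism
$\pi\colon Y'\to Y$, with $Y'$ smooth and divisorial, such that $\pi^*E$ is
smooth and maps birationally to $E$.
\end{lemm}

\begin{proof}
Let $M$ consist of $L$ and $\cO(E)$, and suppose that $m:=\max_y|G_y(M)|$ is
greater than $1$. For a subgroup $H$ of order $m$, the locus $Z_H$ where
$G_y(M)=H$ is the union of those components of the smooth variety $Y^H$ along
which $H$ acts trivially on $M$. So $Z:=\bigsqcup_HZ_H$ is smooth, closed,
invariant, and nowhere dense. We blow up $Z$.

At $y\in Z_H\cap E$, the group $H$ acts trivially on $\cT_yY/\cT_yE$, so
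$\cT_yZ=(\cT_yY)^H$ surjects onto this line. Thus $Z$ is transverse to $E$, and
the pullback of $E$ is the blow-up of $E$ along $Z\cap E$.

Pull back $M$ and adjoin the line bundle of the exceptional divisor. Its fiber
at a point over $y\in Z_H$ is a line in $\cT_yY/(\cT_yY)^H$, a space with no
nonzero $H$-invariant vector. Hence $m$ decreases, and we repeat until $m=1$.
\end{proof}

For any pair we may now put $[Y]_L:=[Y']_{\pi^*L}$, with $\pi\colon Y'\to Y$
equivariant, projective, and birational, and $Y'$ smooth and divisorial. By
equivariant resolution, two choices are dominated by a third. So by (I) the
class is well defined, and (I) holds for all pairs. For $Y$ projective and
$I=\emptyset$, this is the definition of $[Y\actsfromright G]$.

\begin{prop}
\label{prop.excision}
Let $(Y,L)$ be a pair and $Y^\circ\subseteq Y$ a dense invariant open set.
Suppose that $Y\setminus Y^\circ$ is partitioned into finitely many smooth
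irreducible locally closed pieces $Z$, permuted by $G$, and that the closure of
each piece is a union of pieces. Then
\[
[Y]_L=[Y^\circ]_L+\sum_{[Z]}\ind_{G_Z}^G
\psi\big([\bP(\cN_{Z/Y})]_{(L,\cO(-1))}\big).
\]
The sum is over $G$-orbits of pieces, $G_Z$ is the stabilizer of $Z$, and
$\psi$ moves the character of $\cO(-1)$ to $\beta$.
\end{prop}

\begin{proof}
A piece of minimal dimension is closed, so we may remove one orbit at a time.
It thus suffices to treat a smooth closed complement. We blow it up, which does
not change $[Y]_L$. The complement becomes a smooth divisor $E$, the
projectivized normal bundle, with $\cO(E)|_E=\cO(-1)$. We must show
\[ [Y]_L=[Y\setminus E]_L+\psi\big([E]_{(L,\cO(E))}\big). \]
The last class is defined: an element acting trivially on a component of $E$,
and there on $L$ and $\cO(E)$, acts trivially on a component of $Y$ and there
on $L$, so it is the identity.

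By Lemma~\ref{lem.div} and (I), we may suppose that $Y$ is divisorial. Then all
three classes are given by \eqref{eqn.naive}. The fixed components of $Y$ not
contained in $E$ correspond to those of $Y\setminus E$. Comparing tangent
spaces, we see that the others are the fixed components $F$ of $E$ for which
$H_F$ acts on $\cO(E)$ by a nonzero character. Their normal weights in $Y$ are
those in $E$, together with this character. The remaining fixed components of
$E$ are annihilated by $\psi$.
\end{proof}

\section{Computing the class}
\label{sec.class}

\subsection{Flags}
We return to the setting of Section~\ref{sec.toric}. A \emph{flag} of length
$t\ge 0$ is
\[
\Phi=(S;\ V_1\subsetneq\dots\subsetneq V_{t+1}=V),
\]
with $V_i\in\cV$ and $S\in\cA$ of direction $V_1$. It is an \emph{$r$-flag} if
$S$ is an $r$-layer. The only flag of length $0$ has $S=X$. The stabilizer
$\oG_\Phi\subseteq\oG$ acts on
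\[ P_\Phi:=S\times\bP(V_2/V_1)\times\dots\times\bP(V_{t+1}/V_t), \]
whose factors we number from $0$ to $t$. Let $\ell_i$ be the bundle $\cO(-1)$ of
the $i$th factor, with $\ell_0$ trivial, and put
\[ L_i:=\ell_{i-1}^{-1}\otimes\ell_i,\qquad i\in I:=\{1,\dots,t\}. \]

Let $\bP(V_{i+1}/V_i)^\circ$ be the complement of all $\bP(W/V_i)$ with
$W\in\cV$ and $V_i\subsetneq W\subsetneq V_{i+1}$. Since $\cV$ is closed under
intersection, what is removed is the disjoint union of the sets
$\bP(W/V_i)^\circ$. We put
\[
P^\circ_\Phi:=S^\circ\times\bP(V_2/V_1)^\circ\times\dots\times
\bP(V_{t+1}/V_t)^\circ.
\]

\begin{lemm}
\label{lem.open}
Let $p=(x,\lambda_1,\dots,\lambda_t)\in P^\circ_\Phi$, with $x\in O_\sigma$. If
$g\in\oG_\Phi$ fixes $p$ and acts trivially on the fibers of $L$ at $p$, then
$g$ acts on $X$ as translation by an element of $T_\sigma$. Moreover,
$(P_\Phi,L)$ is a pair and $P^\circ_\Phi$ is divisorial.
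\end{lemm}

\begin{proof}
By Lemma~\ref{lem.stab}, $V_1\subseteq V^g$. Suppose $V_i\subseteq V^g$. Since
$g$ fixes the line $\lambda_i$ pointwise and has finite order,
$\lambda_i\subseteq(V^g\cap V_{i+1})/V_i$. As
$\lambda_i\in\bP(V_{i+1}/V_i)^\circ$, this forces $V_{i+1}\subseteq V^g$. So $g$
acts trivially on $V$, hence on $T$, and is a translation of $X$. It fixes $x$,
so the translation is by an element of $T_\sigma$.

When $x\in U$ we get $g=1$, so $(P_\Phi,L)$ is a pair. In general, $T_\sigma$
acts faithfully on the sum of the normal lines at $x$ of the toric divisors
through $x$. These divisors lie in distinct $\oG$-orbits. So $P^\circ_\Phi$ is
divisorial, by means of $L$ and the bundles $\cO(D)$, with $D$ the sum of an
orbit of toric divisors.
\end{proof}

We write $[P_\Phi]$ and $[P^\circ_\Phi]$ for the classes in
$\Burn_{n,I}(\oG_\Phi)$ formed with $L$. The second is given by
\eqref{eqn.naive}, with the following symbols.

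\begin{lemm}
\label{lem.symbols}
A fixed component $F$ of $P^\circ_\Phi$, with generic stabilizer $H$, has the
same closure as a product
\[ (S\cap O_\sigma)\times\bP(E_1)\times\dots\times\bP(E_t), \]
where $E_i\subseteq V_{i+1}/V_i$ is the eigenspace of a character $\chi_i$ of
$H$. In its symbol,
\begin{itemize}
\item $\gamma$ is determined by $c_1+\dots+c_i=\chi_i$, for all $i$;
\item $\beta$ consists of the normal weights of $S\cap O_\sigma$ in $S$ and the
differences $b-\chi_i$, for the weights $b\ne\chi_i$ of $V_{i+1}/V_i$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $(x,\lambda_1,\dots,\lambda_t)$ be a general point of $F$, with
$x\in O_\sigma$, and let $\chi_i$ be the character of $\lambda_i$. By
Lemma~\ref{lem.stab}, $H$ commutes with $T_{V_1}$, so it fixes the
$T_{V_1}$-orbit $S\cap O_\sigma$ of $x$ pointwise. The product is therefore an
irreducible subset of $P_\Phi^H$ containing a dense open subset of $F$, which
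gives the first assertion. The weights are read off from the fibers $\lambda_i$
of $\ell_i$ and the tangent spaces $\Hom(\lambda_i,(V_{i+1}/V_i)/\lambda_i)$.
\end{proof}

For $t=0$, Lemma~\ref{lem.open} shows that every point of
$X^\circ\cap O_\sigma$ has stabilizer $H_\sigma$, the group of elements of $\oG$
acting as translations from $T_\sigma$. Let $\rho_\sigma$ be its representation
on the normal space to $O_\sigma$. Then $[X^\circ]$ is equal to
\begin{equation}
\label{eqn.A}
A:=\sum_{[\sigma]\in\Sigma/\oG}
(H_\sigma,\,\Stab(\sigma)/H_\sigma\actsfromleft k(O_\sigma),\,\rho_\sigma),
\end{equation}
where, as usual, a term is zero if $\rho_\sigma$ contains the trivial character.

\subsection{Refinements}
A flag $\Phi'=(S';V'_1\subsetneq\dots\subsetneq V'_{t'+1})$ \emph{refines} $\Phi$
if $S'\subseteq S$ and every $V_a$ occurs in $\Phi'$, say $V_a=V'_{j_a}$. Then
$\oG_{\Phi'}\subseteq\oG_\Phi$. Put $I':=\{1,\dots,t'\}$,
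$J:=\{j_1,\dots,j_t\}$, and $j_0:=0$. Let $\tau_{I',J}$ be the substitution
that replaces $c_{j_a}$ by
\[ c_{j_{a-1}+1}+\dots+c_{j_a},\qquad a=1,\dots,t, \]
and keeps the other $c_i$ \cite[Exa.\ 4.1]{KT-vector}. Identifying $J$ with
$I$, we define
\[
\Psi^\Phi_{\Phi'}:=\ind_{\oG_{\Phi'}}^{\oG_\Phi}\circ\,\psi_{I',J}\circ\tau_{I',J}
\colon\Burn_{n,I'}(\oG_{\Phi'})\to\Burn_{n,I}(\oG_\Phi).
\]

\begin{prop}
\label{prop.expand}
For every flag $\Phi$ we have
\[ [P_\Phi]=\sum_{[\Phi']}\Psi^\Phi_{\Phi'}\big([P^\circ_{\Phi'}]\big), \]
where the sum is over $\oG_\Phi$-orbits of refinements of $\Phi$, including
$\Phi$.
\end{prop}

\begin{proof}
Let $P^j_\Phi\subseteq P_\Phi$ be obtained by replacing the factors numbered
$0,\dots,j-1$ by their open parts. So $P^0_\Phi=P_\Phi$ and
$P^{t+1}_\Phi=P^\circ_\Phi$. For $0\le j\le t$, we partition
$P^j_\Phi\setminus P^{j+1}_\Phi$ by requiring the $j$th coordinate to lie in
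\begin{itemize}
\item $S'^\circ$, for a member $S'\subsetneq S$ of $\cA$, with direction $W$,
when $j=0$;
\item $\bP(W/V_j)^\circ$, for $W\in\cV$ with
$V_j\subsetneq W\subsetneq V_{j+1}$, when $j\ge 1$.
\end{itemize}
The pieces correspond to the refinements $\Phi'$ with a single new subspace, in
position $V'_{j+1}=W$. In both cases the normal bundle of the piece is
\[ \ell_j^{-1}\otimes(V_{j+1}/W); \]
for $j=0$ this is \eqref{eqn.normal}. Its projectivization is the product of the
piece with $\bP(V_{j+1}/W)$, that is, $P^{j+1}_{\Phi'}$. The tautological bundle
is $(\ell'_j)^{-1}\otimes\ell'_{j+1}=L'_{j+1}$. The bundles
$\ell_1,\dots,\ell_t$ pull back to the $\ell'_i$ with $i\ne j+1$. So the $L_i$
pull back to the $L'_i$ with $i\ne j+1$, except that $L_{j+1}$, when $j<t$,
pulls back to $L'_{j+1}\otimes L'_{j+2}$. Proposition~\ref{prop.excision}
therefore gives
\begin{equation}
\label{eqn.step}
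[P^j_\Phi]=[P^{j+1}_\Phi]+
\sum_{[\Phi']}\Psi^\Phi_{\Phi'}\big([P^{j+1}_{\Phi'}]\big).
\end{equation}

Starting from $[P^0_\Phi]$, we apply \eqref{eqn.step} to each term, for
$j=0,1,\dots$, until all its factors are open. This terminates, since flags have
length at most $n$. Each refinement $\Phi'$ is reached in exactly one way: at
step $j$ we insert $V'_{j+1}$ if it is new, and take the first term otherwise.
So the nested sums over orbits combine to a sum over $\oG_\Phi$-orbits of
refinements.

The new subspaces are inserted in increasing order, so the corresponding maps
are applied to $[P^\circ_{\Phi'}]$ in decreasing order of position. The map for
position $i$ moves $c_i$ to $\beta$ and adds it to the next entry of $\gamma$, if
there is one. It leaves $c_1,\dots,c_{i-1}$ alone. Hence the composite is
$\Psi^\Phi_{\Phi'}$.
\end{proof}

\subsection{The recursion}
It remains to discard the flags that are not $r$-flags. We call a symbol
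\emph{null} if some nonempty sum
\[ c_1+\dots+c_i+\sum_{b\in\beta'}b \]
vanishes, where $i\ge 0$ and $\beta'$ is a subsequence of $\beta$. A class is
null if it is an integer combination of null symbols.

\begin{lemm}
\label{lem.null}
The maps $\Psi^\Phi_{\Phi'}$ preserve null classes, and null classes in
$\Burn_n(\oG_\Phi)$ are zero. If $\Phi$ is not an $r$-flag, then
$[P^\circ_\Phi]$ is null.
\end{lemm}

\begin{proof}
Given a vanishing sum, take $a$ maximal with $j_a\le i$. After applying
$\Psi^\Phi_{\Phi'}$, the first $a$ entries of $\gamma$ add up to
$c_1+\dots+c_{j_a}$, and $c_{j_a+1},\dots,c_i$ belong to $\beta$. So the image is
null or zero. The second assertion is (V).

For the third, consider a symbol as in Lemma~\ref{lem.symbols}. By
Lemma~\ref{lem.stab} we have $V_1\subsetneq V^H$, so $0$ is a weight of some
$V_{i+1}/V_i$. Then either $\chi_i=0$, or $-\chi_i$ occurs in $\beta$. Since
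$\chi_i=c_1+\dots+c_i$, the symbol is null.
\end{proof}

\begin{theo}
\label{thm.main}
Let $G$ act on $\Delta$, and let $\oG$, $X$, and $r$ be as in
Section~\ref{sec.toric}. For $r$-flags $\Phi$ of positive length, define classes
$d_\Phi\in\Burn_{n,I}(\oG_\Phi)$, starting with the longest flags, by
\begin{equation}
\label{eqn.recursion}
d_\Phi=[P_\Phi]-\sum_{[\Phi']}\ind_{\oG_{\Phi'}}^{\oG_\Phi}
\big(\psi_{I',J}(\tau_{I',J}\,d_{\Phi'})\big),
\end{equation}
where the sum is over $\oG_\Phi$-orbits of $r$-flags $\Phi'\ne\Phi$ refining
$\Phi$.
\begin{itemize}
\item[(i)] In $\Burn_n(\oG)$ we have
\[
[X\actsfromright\oG]=A+B,\qquad
B:=\sum_{[\Phi]}\ind_{\oG_\Phi}^{\oG}\big(\psi_I([P^\circ_\Phi])\big),
\]
with $A$ as in \eqref{eqn.A} and the sum over $\oG$-orbits of $r$-flags of
positive length.
\item[(ii)] The class $d_\Phi-[P^\circ_\Phi]$ is null. In particular,
$\psi_I(d_\Phi)=\psi_I([P^\circ_\Phi])$, so the recursion computes every term of
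$B$.
\item[(iii)] If every member of $\cA$ is an $r$-layer, then
$d_\Phi=[P^\circ_\Phi]$. The same holds with no hypothesis when
\eqref{eqn.recursion} is run over all flags.
\end{itemize}
\end{theo}

\begin{proof}
By Proposition~\ref{prop.expand}, the classes $[P^\circ_\Phi]$ satisfy
\eqref{eqn.recursion} with the sum over all flags. This gives (iii). By
Lemma~\ref{lem.null}, restricting the sum to $r$-flags changes it by a null
class. Descending induction on the length shows that $d_\Phi-[P^\circ_\Phi]$ is
null, and by (V) it is annihilated by $\psi_I$. This gives (ii). For (i), apply
Proposition~\ref{prop.expand} to the flag of length $0$. Its own term is $A$, the
other $r$-flags contribute $B$, and the remaining terms vanish by
Lemma~\ref{lem.null}.
\end{proof}

\begin{rema}
All classes in the theorem are explicit. A product as in
Lemma~\ref{lem.symbols} gives a fixed component with generic stabilizer $H$
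exactly when it meets $P^\circ_\Phi$, has generic stabilizer $H$, and has no zero
normal weight. So $[P^\circ_\Phi]$ is found by running through the finitely many
tuples $(\sigma,H,\chi_1,\dots,\chi_t)$. Proposition~\ref{prop.expand} then
supplies the inputs $[P_\Phi]$ of the recursion, and (i) is itself a closed
formula.
\end{rema}

\section{Comparison with the wonderful model}
\label{sec.compare}

This section translates Theorem~\ref{thm.main} into the notation of
\cite[Thm.\ 5.3]{KT-toric}. Nothing above depends on it.

\subsection{Notation}
The map $\Gamma\mapsto V^\Gamma$ is an order-reversing bijection from the lattice
$\mathcal L'$ of \cite{KT-toric} to $\cV$. An $r$-flag of positive length is thus
a chain $\Lambda=\{\Gamma^1\supset\dots\supset\Gamma^t\}$, together with an
$r$-torsion coset $\bar\tau\subseteq U$ of $T_{V_1}$. We have
\[ \oG_\Phi=N_{G_{\bar\delta}}(\Lambda)_{\bar\tau}/G_\delta, \]
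and $L$ is the collection written there as $(\cO(-1))$. Our $A$ and $B$ are
$A_{\bar\delta}$ and $B_{\bar\delta}$. The refinements in \eqref{eqn.recursion}
with $S'=S$ make up the sum over $[\Lambda']$, and those with $S'\ne S$ make up
the sum over $[\Lambda'']$ and $[\bar\tau'']$. Finally,
\[
[P^\circ_\Phi]=[D^\circ_\Lambda\bar\tau\actsfromright\oG_\Phi]^{\mathrm{naive}}_{(\cO(-1))},
\qquad
[P_\Phi]=[D_\Lambda\bar\tau\actsfromright\oG_\Phi]_{(\cO(-1))}.
\]

Indeed, the points of $D^\circ_\Lambda\bar\tau$ are specified in
\cite[\S 3.6]{KT-toric} by the conditions that define $P^\circ_\Phi$. This also
follows from the linear case. The model is the closure of $X^\circ$ in the
product, over $W\ne V$, of the blow-ups of $X$ along the $r$-layers of direction
$W$. Near $S^\circ$, only directions $W\supseteq V_1$ occur. In the chart of
Lemma~\ref{lem.layer} the centers are pulled back from subtori of $T''$, which
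the formal logarithm turns into the subspaces $W/V_1$ of $V/V_1$. So the part of
the model over $S^\circ$ is the product of $S^\circ$ with the fiber over $0$ of the
wonderful model of these subspaces. The open strata of that fiber are indexed by
chains starting at $V_1$, and project isomorphically to
$\prod_i\bP(V_{i+1}/V_i)^\circ$ \cite[\S\S 3--4]{DP}. Hence
$D^\circ_\Lambda\bar\tau\cong P^\circ_\Phi$, its closure $D_\Lambda\bar\tau$ maps
equivariantly and birationally to $P_\Phi$, and (I) applies.

\subsection{Dimension 2}
In \cite[\S 3.5]{KT-toric} it is asserted that exceptional divisors meet only
along chains. This is so when every member of $\cA$ is an $r$-layer, and then
Theorem~\ref{thm.main}(i) and (iii) are the original statement verbatim. In
general, the null class in (ii) can be nonzero.

\begin{exam}
\label{exa.dim2}
Let $G=C_2\times C_2$ act on $\Delta=\G_m^2$ by inversion and by the exchange $s$
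of the coordinates. We may take the fan with rays through $(\pm1,0)$,
$(0,\pm1)$, $(\pm1,\pm1)$, and $r=2$. The $r$-layers other than $X$ are the four
points of $\Delta[2]$ and the closures of the curves
\[ t_1=\pm t_2,\qquad t_1t_2=\pm1. \]
Let $S$ be given by $t_1t_2=-1$, with direction $W=k\cdot(1,-1)$, and let
$\Phi=(S;W\subsetneq V)$. The curve $t_1=t_2$ meets $S$ in the two points
$\pm(\sqrt{-1},\sqrt{-1})$, which are not $2$-torsion. They form one orbit, with
stabilizer $\langle s\rangle$. This group acts on $W$ by its nonzero character
$\varepsilon$, and trivially on $V/W$. By Proposition~\ref{prop.expand},
\[
d_\Phi-[P^\circ_\Phi]=
(\langle s\rangle,\,\mathrm{triv}\actsfromleft k,\,(\varepsilon),\,(0)).
\]
This is nonzero in $\Burn_{2,\{1\}}(G)$, where $\beta$ has length at most $1$ and
so there are no blow-up relations. It is annihilated by $\psi_{\{1\}}$, and does
not affect $[X\actsfromright G]$.
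\end{exam}

\end{document}
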